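# Exact local tangential Markov inequalities on singular algebraic curves of $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the order of the best constant in the local tangential Markov inequality on any compact semialgebraic curve, uniformly in the point, the radius and the degree. At every point we obtain the exact exponent and the asymptotically best constant. We also prove local tangential Markov inequalities, with some exponent, on compact semialgebraic sets of any dimension.

## 1 Introduction

Bos, Levenberg, Milman and Taylor [4] showed that a compact smooth submanifold of $\mathbb R^n$ is algebraic exactly when it satisfies a tangential Markov inequality of exponent 1. Local inequalities away from singularities are due to Fefferman and Narasimhan [9], and Bernstein type inequalities on semialgebraic curves to Baran and Pleśniak [1]. For the singular arcs $(t^k,t^l)$, $0\le t\le1$, with $k<l$ coprime, the best exponent is $2k$ [5]. At a point $x_0$ of complex multiplicity $k$ on a locally irreducible piece $E$ of an algebraic curve, Gendre [10] proved that
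$$|D_vp(x_0)|\le C\,\frac{(\deg p)^{2k}}{r}\,\|p\|_{E\cap B(x_0,r)},\tag{1}$$
and suggested that the factor 2 appears because singular points act as endpoints. Kowalska [13] obtained a finite exponent for semialgebraic curves and for semialgebraic surfaces with finitely many singular points. Asymptotically best constants are known for unions of intervals and for smooth curves in the complex plane; see Totik [16] and the survey [12]. The recent equivalence between Markov's inequality and Hölder continuity of the Green function [2] concerns the full gradient and does not cover our setting.

In this article we replace (1) by two-sided estimates, with no irreducibility assumption. In Gendre's setting the exact exponent is $k$, unless the curve stops at $x_0$, in which case it is $2k$. When several branches meet, the exponent depends on their contacts, and we compute it. The best constant converges, after normalization, to the value of an extremal problem for entire functions whose Taylor coefficients are constrained by the singularity. These results (Theorems 1–3) are the main ones. Theorem 4 treats all dimensions, without sharpness. Its global case may overlap with work of Bos and Milman [6], which we have not been able to consult.

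Several tools are borrowed. Upper bounds through a parametrization, a Green function and Cauchy's formula follow [1, 4, 10]. The substitution $t=s^2$ at endpoints and the use of fast decreasing polynomials are standard (see [12]). Rescaling polynomials to entire functions goes back to S. Bernstein, and correcting a cut-off by a $\bar\partial$ equation is Hörmander's method.

## 2 Statement of the theorems

We write $\mathcal P_d$ for the real polynomials on $\mathbb R^n$ of degree at most $d$, $B(x,r)$ for the closed ball, $C(S,x)$ for the tangent cone of $S$ at $x$, and $[s^i]g$ for the $i$-th Taylor coefficient of $g$ at $0$. The constants in $\lesssim$ and $\asymp$ never depend on $d$, $r$, the moving point $x$ or the polynomial.

A *curve* is a compact semialgebraic set $E\subset\mathbb R^n$ of dimension 1 without isolated points. Near $x_0\in E$ it is the union of finitely many *branches*, parametrized for small real $s$ by analytic maps
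$$\gamma_j(s)=x_0+c_js^{\kappa_j}+\cdots,\qquad c_j\in\mathbb R^n\setminus\{0\},\quad 1\le j\le m .$$
Let $k_j$ be the multiplicity of the corresponding complex branch. There are two cases.

- The branch *passes through* $x_0$, as the cusp $(s^2,s^3)$ does. Then $\gamma_j$ is a Puiseux parametrization and $\kappa_j=k_j$.
- The branch *ends* at $x_0$. Then $\gamma_j$ is a Puiseux parametrization evaluated at $s^2$, and $\kappa_j=2k_j$.

We call $\kappa_j$ the *order* of the branch. No branch ends if $E$ agrees near $x_0$ with a real algebraic curve. The parameter $s$ is normalized in §3.4, which matters only for the asymptotic constants.

The unit tangents to the branch at $\gamma_j(s)$ are $\pm v_j(s)/|v_j(s)|$, where $v_j(s)=\gamma_j'(s)/s^{\kappa_j-1}$. Every unit vector of $C(E,x)$ is a tangent to some branch. Put
$$M_d(x,v,r)=\sup\{|D_vp(x)|:\ p\in\mathcal P_d,\ \|p\|_{E\cap B(x,r)}\le1\},$$
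and define $M_d(x,v)$ in the same way with $\|p\|_E$.

**Theorem 1.** *Let $E$ be a curve and $x_0\in E$. There are $s_*,r_0>0$ and integers $D,d_1$ with the following property. Let $x=\gamma_j(s_0)$ with $|s_0|\le s_*$, let $v$ be a unit tangent to this branch at $x$, and let $\kappa=\kappa_j$. For $0<r\le r_0$ and $d\ge1$ put*
$$\Phi=\frac dr\,\min\Big\{d,\ 1+\Big(\frac r{|x-x_0|}\Big)^{1/\kappa}\Big\}^{\kappa-1}.$$

1. *In all cases, $M_d(x,v,r)\lesssim\Phi\le d^\kappa/r$.*
2. *If $|x-x_0|\ge rd^{-\kappa}$, or if $\kappa=\min_i\kappa_i$, then $M_d(x,v,r)\asymp\Phi$.*
3. *If $|x-x_0|\le rd^{-\kappa}$ and $d\ge d_1$, then, with $\delta_i=r^{1/\kappa_i}/d$,*
$$M_d(x,v,r)\asymp\Psi:=\sup\big\{|D_vf(x)|:\ f\in\mathcal P_D,\ \|f\circ\gamma_i\|_{[-\delta_i,\delta_i]}\le1\ \text{for all } i\big\}.$$

Part 3 reduces the remaining region to a problem in a fixed finite dimension. Since $k_j\le k$, part 1 contains (1), and on a real algebraic curve it replaces $2k$ by $k$. At a regular endpoint it gives $d^2/r$, where [10] has $d^2/r^2$.

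**Corollary 1.** *Let $\kappa(E)$ be the largest order of a branch of $E$ at any point. For $d\ge1$ and small $r$,*
$$\sup_{x,v}M_d(x,v,r)\asymp d^{\kappa(E)}/r,$$
*where $x\in E$ and $v\in C(E,x)$ is a unit vector.*

The lower bound is reached at regular points. Hence the uniform bound stated in Corollary 1 of the arXiv version of [10] cannot hold when $\kappa(E)\ge3$.

Write $f\circ\gamma=(f\circ\gamma_1,\dots,f\circ\gamma_m)$ and define the vector spaces
$$H_i=\{[s^i]f\circ\gamma:\ f\in\mathbb R[x_1,\dots,x_n],\ f\circ\gamma=O(s^i)\}\subset\mathbb R^m .$$
Let $\mathcal F=\mathcal F(x_0)$ be the compact set of entire maps $F=(F_1,\dots,F_m)$ such that
$$|F_j(\zeta)|\le e^{|\operatorname{Im}\zeta|}\quad\text{for all }j,\qquad [\zeta^i]F\in H_i\quad\text{for all }i\ge0 .$$

**Theorem 2.** *Let $\Lambda\neq0$ be a linear form on polynomials that can be written*
$$\Lambda p=\sum_{i\le\ell}\big\langle\lambda_i,[s^i]p\circ\gamma\big\rangle,\qquad\lambda_i\in\mathbb R^m,\tag{2}$$
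*and take $\ell$ as small as possible. Then*
$$\lim_{d\to\infty}d^{-\ell}\sup\{|\Lambda p|:\ p\in\mathcal P_d,\ \|p\|_E\le1\}=\max_{F\in\mathcal F}\big|\langle\lambda_\ell,[\zeta^\ell]F\rangle\big|\in(0,\infty).$$
*This applies to $\Lambda p=D_vp(x_0)$ when $v$ is tangent to the $j$-th branch, and then $\min_i\kappa_i\le\ell\le\kappa_j$.*

**Corollary 2.** *Suppose that $E$ has a single branch at $x_0$, of order $\kappa$, and let $\Gamma$ be the semigroup of orders of the functions $f\circ\gamma_1$. Then*
$$M_d(x_0,v,r)\asymp\frac{d^\kappa}{r},\qquad M_d(x_0,v)\sim\frac{\mathfrak b(\Gamma)}{|c_1|}\,d^\kappa .$$
*Here $\mathfrak b(\Gamma)$ is the maximum of $|[\zeta^\kappa]F|$ over the real entire functions with $|F(\zeta)|\le e^{|\operatorname{Im}\zeta|}$ whose Taylor series is supported in $\Gamma$. One has $0<\mathfrak b(\Gamma)\le1/\kappa!$, with equality on the right if $\kappa\le2$.*

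**Theorem 3.** *If $\kappa=\kappa(E)\ge2$, then*
$$\lim_{d\to\infty}d^{-\kappa}\sup_{x,v}M_d(x,v)=\max_{(x_0,j):\ \kappa_j=\kappa}\ \ \sup_{F\in\mathcal F(x_0),\ \zeta\in\mathbb R\setminus\{0\}}\ \frac{|F_j'(\zeta)|}{\kappa\,|c_j|\,|\zeta|^{\kappa-1}}\in(0,\infty).$$

**Theorem 4.** *Let $S\subset\mathbb R^n$ be a compact semialgebraic set of any dimension. There are constants $C,\ell$ such that*
$$|D_vp(x)|\le C\,(d/r)^\ell\,\|p\|_{S\cap B(x,r)}$$
*for all $x\in S$, all unit vectors $v\in C(S,x)$, all $0<r\le1$, $d\ge1$ and $p\in\mathcal P_d$.*

## 3 Preliminaries

### 3.1 Complexification and normalization

Let $\tilde E$ be the smallest complex algebraic set containing $E$. Each of its irreducible components is a curve meeting $E$ in an infinite set, and is therefore invariant under conjugation.

Let $\nu:X\to\tilde E$ be the normalization. The surface $X$ is obtained from a compact, possibly disconnected, Riemann surface $\overline X$ by removing finitely many punctures. At a puncture $b$, the map $\nu$ has a pole of order $n_b\ge1$. Conjugation lifts to $X$.

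Let $K$ be the closure of $\nu^{-1}(E\setminus\tilde E_{sing})$. It is a finite disjoint union of closed arcs and circles in the real locus of $X$. It meets every component of $X$, and $\nu(K)=E$.

Let $\mathcal O$ be the ring of holomorphic functions on $X$ that are meromorphic at the punctures, and let $\mathcal R=\{P\circ\nu:P\in\mathbb C[z]\}\subset\mathcal O$. Fix $x_0\in E$, and put $\Sigma=\nu^{-1}(\tilde E_{sing}\cup\{x_0\})$ and $\kappa^*=\max_j\kappa_j$. We use two standard facts, the existence of the conductor [15, Ch. IV] and the Chinese remainder theorem.

**(F1)** There is an integer $N>\kappa^*$ such that every $g\in\mathcal O$ vanishing to order $N$ at each point of $\Sigma$ belongs to $\mathcal R$.

**(F2)** Finite jets of an element of $\mathcal O$ can be prescribed at finitely many points. If the data are invariant under conjugation, the element can be taken real on the real locus.

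### 3.2 A criterion for the degree

Let $\mathcal R_d$ be the space of $g\in\mathcal R$ with a pole of order at most $dn_b$ at each puncture $b$.

**Lemma 1.** *There is $d_0$ such that, for all $d$, every $g\in\mathcal R_d$ equals $P\circ\nu$ with $\deg P\le d+d_0$.*

**Proof:** A generic linear form gives a function $z_1\in\mathcal R$ with a pole of order exactly $n_b$ at each $b$. Multiplication by $z_1$ injects $\mathcal R_d/\mathcal R_{d-1}$ into $\mathcal R_{d+1}/\mathcal R_d$. These spaces have dimension at most $\sum n_b$, so the injection is onto for all $d$ from some $d_*$ on. Thus $\mathcal R_{d+1}=\mathcal R_d+z_1\mathcal R_d$ for $d\ge d_*$. Since $\mathcal R_{d_*}$ has finite dimension, the lemma follows by induction. ∎

### 3.3 Green function with pole at infinity and Bernstein–Walsh inequality

Let $G=\sum_bn_bG_b$, where $G_b$ is the Green function with pole $b$ of the component of $\overline X\setminus K$ containing $b$, extended by zero. The function $G$ is continuous and subharmonic on $X$, harmonic off $K$, zero on $K$ and invariant under conjugation. Moreover $G-\log^+|\nu|$ is bounded.

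We have $G>0$ off $K$. Indeed, on a component of $\overline X\setminus K$ without punctures, $\operatorname{Im}\nu$ would vanish by the maximum principle, and $\nu$ would be constant.

The maximum principle also gives
$$|p\circ\nu|\le\|p\|_E\,e^{dG},\qquad p\in\mathcal P_d.\tag{3}$$
The same construction and inequality apply to a subarc of $K$, on the component of $X$ that contains it.

### 3.4 Puiseux parametrization

Let $a_1,\dots,a_m$ be the points of $K$ above $x_0$. Put $\sigma_j=2$ if $a_j$ is an endpoint of $K$, and $\sigma_j=1$ otherwise. Take a coordinate $t$ centred at $a_j$ and compatible with conjugation, in which $K$ is $\{t\ge0\}$ or $\{t\in\mathbb R\}$ respectively. Let $\hat\gamma_j(s)$ be the point with $t=s^{\sigma_j}$, and let $\gamma_j=\nu\circ\hat\gamma_j$. These are the branches of Section 2: $k_j$ is the order of $\nu-x_0$ at $a_j$, and $\kappa_j=\sigma_jk_j$.

**Proposition 1.** *The coordinate can be chosen so that $G(\hat\gamma_j(s))=|\operatorname{Im}s|$ for small complex $s$.*

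**Proof:** The function $G\circ\hat\gamma_j$ vanishes on the real axis, is positive and harmonic off it, and is invariant under conjugation. By reflection it equals $|\operatorname{Im}\Theta|$, where $\Theta$ is holomorphic, real on the real axis, $\Theta(0)=0$ and $\Theta'(0)>0$. If $\sigma_j=2$, then $G\circ\hat\gamma_j$ is even, so $\Theta$ is odd. In both cases $\Theta(s)^{\sigma_j}$ is the required coordinate. ∎

We keep this choice. We have $|\gamma_j(s)-x_0|\asymp|s|^{\kappa_j}$. If $g=p\circ\gamma_j$, then $g'(s)/s^{\kappa_j-1}=dp(v_j(s))$ is holomorphic. For $v$ a unit tangent at $x=\gamma_j(s_0)$,
$$|D_vp(x)|=\frac1{|v_j(s_0)|}\left|\frac{g'(s)}{s^{\kappa_j-1}}\right|_{s=s_0},\qquad|v_j(0)|=\kappa_j|c_j|.\tag{4}$$

Combining (F1) and (F2), and taking real parts of coefficients, we obtain:

**(F3)** Let $\phi_j(s)=O(s^{2N})$ be real polynomials, with $\phi_j$ even when $\sigma_j=2$. For every $N'$ there is a real polynomial $f$ with $f\circ\gamma_j=\phi_j+O(s^{N'})$ for all $j$.

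### 3.5 Three quoted results

**(A)** (Sadullaev [14].) Let $Y$ be an irreducible complex algebraic set, and let $K_1,K_2\subset Y$ be compact, with $K_1$ not pluripolar in $Y$. Then $\|P\|_{K_2}\le e^{C\deg P}\|P\|_{K_1}$ for all polynomials $P$, with $C$ independent of $P$.

**(B)** (Hörmander; see [8, Ch. 5].) On an open Riemann surface, let $\psi$ be smooth with $\omega=i\partial\bar\partial\psi>0$, and let $u$ be continuous and subharmonic. For each smooth compactly supported $(1,1)$-form $\Xi$ there is a smooth $(1,0)$-form $\alpha$ with $\bar\partial\alpha=\Xi$ and
$$\int i\alpha\wedge\bar\alpha\;e^{-u-\psi}\le C\int|\Xi/\omega|^2e^{-u-\psi}\,\omega,$$
where $C$ is an absolute constant.

**(C)** (Hironaka [11].) A compact semialgebraic set is a finite union of polynomial images of compact nonsingular real algebraic sets.

To deduce (C) from resolution of singularities, write the set as a finite union of sets $\{g_1\ge0,\dots,g_l\ge0\}$ [3, §2.7]. Each is a projection of the compact algebraic set $\{y_i^2=g_i(x)\}$. Resolve the latter and induct on the dimension of its singular locus. A regular map becomes polynomial when its source is replaced by its graph.

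## 4 Growth and rescaling of polynomials in the complexified curve

### 4.1 A Bernstein–Walsh inequality at all scales

Estimates of the following kind are known [7, 9]. We include a short proof of the form we need. Here $|\zeta|$ denotes the maximum norm.

**Proposition 2.** *Let $\varphi$ be one of the $\gamma_j$, with $n'=1$, or an analytic chart $(\mathbb R^{n'},0)\to M$ of a nonsingular real algebraic set. For every small $\eta>0$ there is $C$ such that $g=p\circ\varphi$ satisfies*
$$|g(y+L\zeta)|\le e^{Cd|\zeta|}\,\|g\|_{y+[-L,L]^{n'}}$$
*for $p\in\mathcal P_d$, $y\in[-\eta,\eta]^{n'}$, $0<L\le\eta$ and $\zeta\in\mathbb C^{n'}$ with $|\zeta|\le2$.*

**Proof:** By §3.3 in the first case, and by (A) in the second, $|g|\le e^{Cd}\|g\|_{[-\eta,\eta]^{n'}}$ on the polydisc of radius $5\eta$.

Assume $g\not\equiv0$, and let $\mu(t)$ be the maximum of $\log|g|$ on the polydisc of centre $y$ and radius $t$. Then $\mu(4\eta)-\mu(2\eta)\le Cd$. As $\mu$ is convex in $\log t$, we also have $\mu(4L)-\mu(2L)\le Cd$.

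Let $a=\log\|g\|_{y+[-L,L]^{n'}}$, and let $V$ be the Green function of $\mathbb C\setminus[-1,1]$ with pole at infinity. We have $V(z)\le\operatorname{arsinh}|z|\le|z|$. In particular $V\le3/2$ for $|z|\le2$, while $V\ge\operatorname{arcosh}4>2$ for $|z|=4$. Apply the maximum principle in the slit disc $\{|z|<4\}\setminus[-1,1]$, in one variable after another. For $|\zeta|\le2$ this gives
$$\mu(4L)-\log|g(y+L\zeta)|\ge(\mu(4L)-a)\prod_i\big(1-\tfrac12V(\zeta_i)\big).$$
The product is at least $4^{-n'}$, so $\mu(4L)-a\le4^{n'}Cd$. It is also at least $1-n'|\zeta|/2$, which gives the result. ∎

Iterating with $y=0$, we find for each $D$ an integer $\beta\ge1$ such that
$$|f\circ\gamma_j(s)|\lesssim(1+|s|/\delta)^\beta\,\|f\circ\gamma_j\|_{[-\delta,\delta]}\qquad(f\in\mathcal P_D,\ 0<\delta\le\eta,\ -\eta\le s\le\eta).\tag{5}$$

### 4.2 Polynomials in the Puiseux parameter

For small $r$, put $K_r=K\cap\nu^{-1}(B(x_0,2r))$. Its points are of the form $\hat\gamma_j(s)$ with $s$ real and $|s|\lesssim r^{1/\kappa_j}$.

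**Lemma 2.** *There are functions $u_1,\dots,u_m:K_r\to[0,1]$ with the following properties.*

1. *For all $i,j$ we have $u_i(\hat\gamma_j(s))\lesssim|s|r^{-1/\kappa_j}$. For $i=j$ and $s\ne0$,*
$$u_j(\hat\gamma_j(s))\asymp|s|r^{-1/\kappa_j},\qquad\Big|\frac d{ds}u_j(\hat\gamma_j(s))\Big|\asymp r^{-1/\kappa_j}.$$
2. *Let $W$ be an even real polynomial with $W(u)=W(0)+O(u^{2N})$. Then $W(u_i)=p\circ\nu$ on $K_r$, for a real polynomial $p$ of degree $\lesssim1+\deg W$.*

**Proof:** By (F2), choose a real $\theta_i\in\mathcal O$ vanishing on $\Sigma$, with
$$\theta_i\circ\hat\gamma_i=s^2(1+O(s)),\qquad\theta_i\circ\hat\gamma_j=s^{2\kappa^*}(1+O(s))\quad(j\ne i).$$
Put $u_i=\sqrt{\theta_i}/(C_1r^{1/\kappa_i})$, with $C_1$ large. For $j\ne i$ and $r\le1$,
$$|s|^{\kappa^*}r^{-1/\kappa_i}\le\big(|s|r^{-1/\kappa_j}\big)^{\kappa^*}\lesssim|s|r^{-1/\kappa_j}.$$
This proves part 1, and shows that $u_i\le1$ when $C_1$ is large.

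The function $W(u_i)-W(0)$ is a polynomial in $\theta_i$ divisible by $\theta_i^N$, so it lies in $\mathcal R$ by (F1). Its poles have order $\lesssim\deg W$. Apply Lemma 1 and take real parts. ∎

### 4.3 Limits of rescaled polynomials

**Proposition 3.** *Consider sequences $p_d\in\mathcal P_d$ with $\|p_d\|_E\le1$, and the rescaled maps $\zeta\mapsto p_d\circ\gamma(\zeta/d)$.*

1. *The rescaled maps form a normal family on $\mathbb C$, and all their limits lie in $\mathcal F$.*
2. *For every $F\in\mathcal F$, the $p_d$ can be chosen so that the whole rescaled sequence converges to $F$ locally uniformly.*

**Proof of 1:** By (3) and Proposition 1, $|p_d\circ\gamma_j(\zeta/d)|\le e^{|\operatorname{Im}\zeta|}$ for $|\zeta|\le\eta d$. This gives normality, the bound on any limit $F$, and $[s^i]p_d\circ\gamma=O(d^i)$.

Let $\lambda\perp H_i$. The form $p\mapsto\langle\lambda,[s^i]p\circ\gamma\rangle$ vanishes whenever all Taylor coefficients of $p\circ\gamma$ of order less than $i$ vanish. It is therefore a linear combination of those coefficients, and is $O(d^{i-1})$ on $p_d$. Dividing by $d^i$ gives $\langle\lambda,[\zeta^i]F\rangle=0$. Hence $[\zeta^i]F\in H_i$.

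**Proof of 2:** By a diagonal argument it suffices to obtain the limit $F(\tau\zeta)$ for each $0<\tau<1$. Note that $F_j$ is even when $\sigma_j=2$.

*Step 1: local models.* For $i<2N$, choose a real polynomial $f_i$ with $f_i\circ\gamma=([\zeta^i]F)\,s^i+O(s^{i+1})$. Put $P_d=\sum_{i<2N}(\tau d)^if_i$. The Taylor coefficients of order less than $2N$ of $e^{\zeta^2/d}P_d\circ\gamma(\zeta/d)$ differ from those of $F(\tau\zeta)$ by $O(1/d)$.

Solving a triangular system, we find real numbers $\varepsilon_{d,j,i}=O(1/d)$ such that
$$F_{d,j}(\zeta):=F_j(\tau\zeta)+\sum_{i<2N}\varepsilon_{d,j,i}\sin^i\frac{\tau\zeta}{2N}=e^{\zeta^2/d}P_d\circ\gamma_j(\zeta/d)+O(\zeta^{2N}).$$
The function $F_{d,j}$ is even when $\sigma_j=2$, and $|F_{d,j}(\zeta)|\le(1+O(1/d))e^{\tau|\operatorname{Im}\zeta|}$.

Take small disjoint discs $U_b$ around the points $b\in\nu^{-1}(x_0)$, with $\overline{U_b}\cap K=\emptyset$ when $b\notin K$. Define a holomorphic function $g_d$ on their union by
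$$g_d(\hat\gamma_j(s))=F_{d,j}(ds)\,e^{-ds^2}\ \text{ on }U_{a_j},\qquad g_d=P_d\circ\nu\ \text{ on the other discs}.$$
Then $g_d-P_d\circ\nu$ vanishes to order $N$ on $\nu^{-1}(x_0)$, and $|g_d|\le1+O(1/d)$ on $K$.

For $|s|\le(1-\tau)/2$ we have $\tau|\operatorname{Im}s|-\operatorname{Re}s^2\le|\operatorname{Im}s|-|s|^2$. On the other discs, $G$ has a positive lower bound and $g_d=O(d^{2N})$. Let $0\le\chi\le1$ be a smooth function with compact support in $\bigcup U_b$, equal to 1 near $\nu^{-1}(x_0)$. By Proposition 1, there is $c>0$ such that
$$|g_d|\lesssim e^{d(G-c)}\quad\text{on }\operatorname{supp}\bar\partial\chi.\tag{6}$$

*Step 2: correction.* Fix a meromorphic 1-form $\Omega$ on $\overline X$ with no zero in $X$ and with poles of order at least $N$ on $\Sigma$. It is obtained by dividing $dz_1$ by a suitable element of $\mathcal O$. We may assume that the discs were chosen so small that $\Omega$ has no pole on $\operatorname{supp}\bar\partial\chi$.

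Let $\psi=\log(1+\sum|h_i|^2)$, where the $h_i$ generate the algebra $\mathcal O$. They embed $X$, so $\psi$ is strictly subharmonic. Let $d'=d-C_2$, with an integer $C_2$ to be fixed below. By (B) and (6), there is $\alpha_d$ with $\bar\partial\alpha_d=g_d\,\bar\partial\chi\wedge\Omega$ and
$$\int_Xi\alpha_d\wedge\bar\alpha_d\;e^{-2d'G-\psi}\lesssim e^{-2cd}.\tag{7}$$
Put $w_d=\alpha_d/\Omega$. The function $\chi g_d-w_d$ is holomorphic on $X$, and $w_d$ vanishes to order $N$ on $\Sigma$.

Near a puncture $b$ the form $\alpha_d$ is holomorphic, and the weight in (7) is at least a constant times $|t|^{2d'n_b+C}$ in a local coordinate $t$. Hence $\chi g_d-w_d$ has a pole of order at most $(d'+C_3)n_b$ there, where $C_3$ is an integer depending only on $\psi$ and $\Omega$.

Let $\rho$ be a polynomial such that $\rho-1$ vanishes to order $N$ at $x_0$, and $\rho$ vanishes to order $N$ at the other singular points of $\tilde E$. Then $\chi g_d-w_d-(\rho P_d)\circ\nu$ vanishes to order $N$ on $\Sigma$. So $\chi g_d-w_d\in\mathcal R$ by (F1). Take $C_2=C_3+d_0$. Lemma 1 gives $\chi g_d-w_d=Q_d\circ\nu$ with $\deg Q_d\le d$.

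*Step 3: the correction is small.* On the compact set $\{G\le c/2\}$, (7) gives $\|w_d\|_{L^2}\lesssim e^{-cd/2}$, and (6) gives $|\bar\partial w_d|\lesssim e^{-cd/2}$. By the Cauchy–Pompeiu formula, $w_d\to0$ uniformly on $\{G\le c/4\}$, which is a neighbourhood of $K$.

Therefore $\|Q_d\|_E\le1+o(1)$ and $Q_d\circ\gamma(\zeta/d)\to F(\tau\zeta)$. Since $\gamma$ and $F$ are real on the real axis, the same holds after the coefficients of $Q_d$ are replaced by their real parts. Dividing by $1+o(1)$ gives $p_d$. ∎

## 5 Proof of the theorems

We denote by $T_q$ the Chebyshev polynomial. For odd $q$, $T_q(u)=\pm\sin(q\arcsin u)$.

**Proof of Theorem 1, part 1:** Let $\|p\|_{E\cap B(x,r)}\le1$ and $g=p\circ\gamma_j$. Put
$$L=c\min\{r^{1/\kappa},\ r|s_0|^{1-\kappa}\},\qquad\delta=L/d .$$
Since $|\gamma_j'(s)|\lesssim|s|^{\kappa-1}$, a small $c$ ensures that $\gamma_j([s_0-L,s_0+L])\subset B(x,r)$. Proposition 2 gives $|g|\lesssim1$ on $|s-s_0|\le2\delta$, so $|g'|\lesssim1/\delta$ on $|s-s_0|\le\delta$.

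If $|s_0|\ge\delta/2$, we use (4) directly. Otherwise we first apply the maximum principle to $g'(s)/s^{\kappa-1}$ on the circle $|s-s_0|=\delta$, where $|s|\ge\delta/2$. In both cases
$$|D_vp(x)|\lesssim\delta^{-1}(|s_0|+\delta)^{1-\kappa}.$$
If $|s_0|^\kappa\le r$, the right side is $\asymp\frac dr\big(|s_0|r^{-1/\kappa}+\frac1d\big)^{1-\kappa}\asymp\Phi$. Otherwise it is $\asymp d/r\asymp\Phi$.

**Part 3, upper bound:** Fix a constant $A\ge1$ such that the hypothesis implies $|s_0|\le A\delta_j$. Put $N'=2N\kappa^*+1$. For all $i,l$ we have $\delta_i^{\kappa^*}\le r/d\le\delta_l$, and hence
$$\delta_i^{N'}\le\delta_l^{2N}.\tag{8}$$

Let $J$ be the finite-dimensional space of Taylor polynomials of degree $2N$ of the maps $f\circ\gamma$. By (F3), each $\phi\in J$ comes from a real polynomial $f_\phi$ with $f_\phi\circ\gamma=\phi+O(s^{N'})$. Choose $f_\phi$ linear in $\phi$, and let $D\ge1$ bound the degrees of the $f_\phi$. For small complex $s$,
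$$|f_\phi\circ\gamma_i(s)-\phi_i(s)|\lesssim\|\phi\|\,|s|^{N'}.\tag{9}$$

Let $p\in\mathcal P_d$ with $\|p\|_{E\cap B(x,r)}\le1$. For $d\ge2$ this ball contains $B(x_0,r/2)$. Apply Proposition 2 with $y=0$ and $L=cr^{1/\kappa_i}$. If $d_1$ is large, it gives $|p\circ\gamma_i|\lesssim1$ on the disc $|s|\le2A\delta_i$, for every $i$.

Let $\phi\in J$ be the Taylor polynomial of $p\circ\gamma$. Cauchy's inequalities give $|\phi_i|\lesssim1$ on the same discs, and $\|\phi\|\lesssim\max_l\delta_l^{-2N}$. By (8) and (9), $|f_\phi\circ\gamma_i|\lesssim1$ on these discs. Therefore $|D_vf_\phi(x)|\lesssim\Psi$.

The function $(p-f_\phi)\circ\gamma_j$ is bounded on $|s|\le2A\delta_j$ and vanishes to order at least $2N$. So (4) gives
$$|D_v(p-f_\phi)(x)|\lesssim|s_0|^{2N-\kappa}\,\delta_j^{-2N}.$$
To compare this with $\Psi$, let $\phi^*$ have $j$-th component $s^{2N}$ and all other components zero. By (F3), $\phi^*\in J$. By (8) and (9), $\|f_{\phi^*}\circ\gamma_i\|_{[-\delta_i,\delta_i]}\lesssim\delta_j^{2N}$ for all $i$. By (4), $|D_vf_{\phi^*}(x)|\asymp|s_0|^{2N-\kappa}$. Hence $|s_0|^{2N-\kappa}\delta_j^{-2N}\lesssim\Psi$, and $|D_vp(x)|\lesssim\Psi$.

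**Part 3, lower bound:** Let $f$ be admissible in the definition of $\Psi$, and take $\beta$ from (5). Let $q$ be the largest odd integer not exceeding $\epsilon d$, with $\epsilon$ a small constant. Put
$$U(u)=\frac{T_q(u)}{qu},\qquad W(u)=\big[1-(1-U(u)^2)^N\big]^\beta .$$
The polynomial $W$ is even and equals $1+O(u^{2N})$. On $[0,1]$ we have $|U|\le\min\{1,1/(qu)\}$, and $|U|\ge2/\pi$ when $qu\le1$. It follows that
$$0\le W\le1,\qquad W(u)\lesssim(1+qu)^{-2\beta},\qquad W(u)\gtrsim1\ \text{ if }qu\le1 .$$

By Lemma 2, $\prod_iW(u_i)=Q\circ\nu$ on $K_r$, for a real polynomial $Q$. If $\epsilon$ is small and $d_1$ is large, then $\deg Q\le d-D$. Also $u_i(\hat\gamma_j(s_0))\lesssim1/d$ for all $i$, so $Q(x)\gtrsim1$ for small $\epsilon$. On the part of $K_r$ in the $i$-th branch,
$$|Q\circ\gamma_i(s)|\lesssim(1+|s|/\delta_i)^{-2\beta}.$$
By (5), the polynomial $p=(f-f(x))\,Q$ is bounded by a constant on $E\cap B(x_0,2r)$, which contains $E\cap B(x,r)$. Finally $D_vp(x)=Q(x)D_vf(x)$. Thus $M_d(x,v,r)\gtrsim\Psi$.

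**Part 2:** The polynomial $T_q(\langle\,\cdot-x,v\rangle/r)$, with $q\in\{d-1,d\}$ odd, shows that $M_d(x,v,r)\ge d/(2r)$. This settles the case $|x-x_0|\ge r$, and the case of bounded $d$.

Suppose that $d$ is large and $rd^{-\kappa}\le|x-x_0|\le r$. Take $q$ odd with $q\asymp\epsilon d$, and let $u_0=u_j(\hat\gamma_j(s_0))$. By Lemma 2, $qu_0\gtrsim1$. As $\lambda$ runs over $(1/2,1)$, the angle $\vartheta=q\arcsin(\lambda u_0)$ covers an interval of length at least $qu_0/2$. We can therefore choose $\lambda$ with $|\sin\vartheta\cos\vartheta|\gtrsim1$.

The even polynomial $W(u)=T_q(\lambda u)^{2N}$ is $O(u^{2N})$, is bounded by 1 on $[0,1]$, and satisfies
$$|W'(u_0)|\ge2Nq\lambda\,|\sin^{2N-1}\vartheta\cos\vartheta|\gtrsim d .$$
For small $\epsilon$, Lemma 2 gives $p\in\mathcal P_d$ with $p\circ\nu=W(u_j)$ on $K_r$. Then $\|p\|_{E\cap B(x,r)}\le1$, and by (4),
$$|D_vp(x)|\gtrsim d\,r^{-1/\kappa}|s_0|^{1-\kappa}\asymp\Phi .$$

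Suppose finally that $d$ is large, $|x-x_0|\le rd^{-\kappa}$ and $\kappa=\min_i\kappa_i$. The function $f=\langle\,\cdot-x_0,v\rangle$ satisfies $\|f\circ\gamma_i\|_{[-\delta_i,\delta_i]}\lesssim rd^{-\kappa_i}\le rd^{-\kappa}$. So $\Psi\gtrsim d^\kappa/r\ge\Phi$, and part 3 applies. ∎

**Proof of Corollary 1:** Cover the compact set $K$ by finitely many arcs $\hat\gamma_j((-s_*,s_*))$ and use part 1. For the lower bound, use part 2 on a branch of maximal order $\kappa$, at a point with $|x-x_0|=rd^{-\kappa}$. ∎

**Proof of Theorem 2:** If $p_d\circ\gamma(\zeta/d)\to F$, then $d^{-i}[s^i]p_d\circ\gamma\to[\zeta^i]F$ for each $i$. By (2), $d^{-\ell}\Lambda p_d\to\langle\lambda_\ell,[\zeta^\ell]F\rangle$. The two parts of Proposition 3 now give the existence and the value of the limit.

We show that this value is positive. If $\lambda_\ell\perp H_\ell$, the argument in the proof of Proposition 3(1) would remove the last term of (2). This contradicts the minimality of $\ell$, or $\Lambda\ne0$ if $\ell=0$. So there is $y\in H_\ell$ with $\langle\lambda_\ell,y\rangle\ne0$.

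Let $N_1=\max\{2N,\ell+1\}$. Some linear combination $Y$ of the functions $\sin^i(\zeta/N_1)$, with $\ell\le i<N_1$ and $i\equiv\ell\pmod2$, equals $\zeta^\ell+O(\zeta^{N_1})$. If $\ell$ is odd, then $y_j=0$ whenever $\sigma_j=2$. By (F3), it follows that $\epsilon Y(\zeta)\,y\in\mathcal F$ for small $\epsilon$. This proves positivity.

If $v$ is tangent to the $j$-th branch at $x_0$, then $D_vp(x_0)=\pm|c_j|^{-1}[s^{\kappa_j}]p\circ\gamma_j$, so $\ell\le\kappa_j$. Testing on $\langle\,\cdot-x_0,v\rangle$ gives $\ell\ge\min_i\kappa_i$. ∎

**Proof of Corollary 2:** Here $H_i=\mathbb R$ for $i\in\Gamma$, and $H_i=0$ otherwise. Apply Theorems 1 and 2. Bernstein's inequality for functions of exponential type gives $|F^{(\kappa)}|\le1$ on $\mathbb R$. Equality at $0$ holds for $\sin\zeta$ if $\kappa=1$, and for $\cos\zeta$ if $\kappa=2$. These functions are admissible because $\kappa\mathbb N\subset\Gamma$. ∎

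**Proof of Theorem 3:** Suppose that $\kappa_j=\kappa$, that $p_d\circ\gamma(\zeta/d)\to F$, and that real numbers $\zeta_d$ tend to $\zeta$. Let $x_d=\gamma_j(\zeta_d/d)$, with unit tangent $v_d$. By (4) and the maximum principle,
$$d^{-\kappa}|D_{v_d}p_d(x_d)|\longrightarrow\frac1{\kappa|c_j|}\left|\frac{F_j'(\zeta)}{\zeta^{\kappa-1}}\right|,\tag{10}$$
where the quotient is extended continuously to $\zeta=0$.

By Proposition 3(2), the lower limit in the theorem is at least the stated value. This value is finite by Corollary 1. It is positive, since by (F3) we may take $F_j=\sin^{2N}(\zeta/2N)$ and all other components zero.

For the upper limit, take nearly extremal $p_d,x_d,v_d$ along a subsequence that realizes it. By compactness of $K$, we may assume that $x_d=\gamma_j(s_d)$ on one branch at one point $x_0$, with $v_d$ tangent to that branch and $s_d\to0$. Theorem 1(1) with $r=r_0$ gives
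$$d^\kappa\lesssim\min\{d^{\kappa_j},\ d\,|s_d|^{1-\kappa_j}\}.$$
Hence $\kappa_j=\kappa$ and, since $\kappa\ge2$, the numbers $\zeta_d=ds_d$ are bounded. Proposition 3(1) and (10) finish the proof. ∎

**Proof of Theorem 4:** Partition $S$ into finitely many Nash manifolds. For one of them, $Z$, of dimension $l\ge1$, let $UZ\subset\mathbb R^{2n}$ be its unit tangent bundle and $T$ the closure of $UZ$.

If $v\in C(S,x)$ is a unit vector, the curve selection lemma [3] gives an analytic semialgebraic arc in $S$ that leaves $x$ in the direction $v$. The arc initially stays in a single $Z$, and its unit tangent tends to $v$. So $(x,v)\in T$ for some $Z$, and it suffices to treat one set $T$.

By (C), $T$ is covered by the images of finitely many polynomial maps $(\pi,\mathbf v):M\to T$, where each $M$ is a connected component of a compact nonsingular real algebraic set. The images are closed and $T$ has pure dimension $2l-1$, so we may discard the maps of smaller generic rank.

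Since $\dim(T\setminus UZ)<2l-1$, each remaining map is a submersion into $UZ$ on a dense open subset of $M$. There $d\pi$ has rank $l$ and its image contains $\mathbf v$. Work in a chart centred at an arbitrary point of $M$. Cramer's rule and analytic continuation give an analytic function $h\not\equiv0$ and an analytic vector field $\xi$ such that $h\mathbf v=d\pi(\xi)$. The holomorphic functions $g=p\circ\pi$ and $R=\sum_i\mathbf v_i\,(\partial_ip)\circ\pi$ then satisfy
$$hR=dg(\xi).$$

Let $\mu$ be the order of $h$ at $0$. By Weierstrass preparation, there is a vector $\mathbf e$ of norm 1 with the following property. For $|y|,|t|\le\eta$, the function $h(y+t\mathbf e)$ is a monic polynomial of degree $\mu$ in $t$ times a factor bounded away from zero.

Let $(x,v)=(\pi(y),\mathbf v(y))$ with $y\in[-\eta,\eta]^{n'}$, and let $\|p\|_{S\cap B(x,r)}\le1$. Apply Proposition 2 with $L=cr$ to the polynomial $p\circ\pi$, whose degree is $\lesssim d$. With $\delta=cr/d$, it gives $|g|\lesssim1$ on the polydisc of centre $y$ and radius $2\delta$. Hence $|hR|\lesssim1/\delta$ on the polydisc of radius $\delta$.

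Divide $[0,\delta]$ into $\mu+1$ equal intervals. The interior of one of them contains the modulus of no root of the monic polynomial. On the circle in the $t$-plane whose radius is the midpoint of this interval, $|h(y+t\mathbf e)|\gtrsim\delta^\mu$. The maximum principle gives
$$|D_vp(x)|=|R(y)|\lesssim\delta^{-\mu-1}\asymp(d/r)^{\mu+1}.$$
Finitely many such charts cover each $M$, and the theorem follows. ∎

We end with some examples.

*Monomial curves.* On $\{(t^k,t^l):|t|\le1\}$, with $k<l$ coprime, the exact exponent is $k$. On the half $0\le t\le1$ it is $2k$, as found in [5]. The factor 2 thus comes from the endpoint and not from the singularity.

*The astroid.* For $(\cos^3\vartheta,\sin^3\vartheta)$ we have $G=3|\operatorname{Im}\vartheta|$. At a cusp, $s=3\vartheta$, $\kappa=2$ and $|c_1|=1/6$. Corollary 2 gives $M_d\sim3d^2$ there, whereas (1) gives $O(d^4)$. Since $|F'(\zeta)/\zeta|\le\sup_{\mathbb R}|F''|\le1$, Theorem 3 shows that $3d^2$ is also the uniform asymptotic constant.

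*Several branches.* Let $E$ be the union of the arcs $(t,0)$, $(t,t^q)$ and $(t^{k+1},t^k)$, $|t|\le1$, with $2\le q<k$. Let $v=(0,1)$. Then $D_vp(0)=[t^q]\big(p(t,t^q)-p(t,0)\big)$, and the second coordinate vanishes to order at least $q$ on all three branches. The exponent at the origin is therefore $q$, which is the order of no branch. For large $d$, Theorem 1(3) gives
$$M_d(0,v,r)\asymp\min\{d^k/r,\ (d/r)^q\}.$$

*Surfaces.* The multiplicity does not bound the exponent in Theorem 4. The surface $y^2+z^2=x^{2l+1}$, $0\le x\le1$, has multiplicity 2 at the origin. For odd $q$, the polynomial $y\,\big(T_q(\sqrt x)/\sqrt x\big)^{2l+1}$ is bounded by 1 on it. Along $y=0$, its tangential derivative $\partial_y$ tends to $\pm q^{2l+1}$ as $x\to0$. Hence $\ell\ge2l+1$.
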